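\documentclass[a4paper,reqno]{amsart}
\usepackage[text={5.4in,8.4in},centering]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\mes}{mes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\DT}{\mathbb{T}}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\DE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\hH}{\widehat H}
\newcommand{\hx}{\hat x}
\newcommand{\UL}{\mathrm{UL}}
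\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title[The sharp threshold for `haarsh' potentials]
{The sharp threshold for uniform localization\\ in `haarsh' deterministic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $\DZ^d$ whose potential is sampled, along the orbits of a dynamical system on $\DT^\nu$, from Chulaevsky's `haarsh' hull: a random series of indicators of dyadic cubes with amplitudes $a_n$. Localization at every phase was known for lacunary amplitudes. For $a_n=2^{-bn}$ and a Diophantine rotation, we prove that it holds at strong coupling if and only if $b>\nu$. For $b\le\nu$ and any coupling, a generic phase has no exponentially decaying eigenfunction. For $d=1$ we also find the exact arithmetic condition. Above the threshold, localization is uniform, has the asymptotically optimal rate, and fails with probability $O(g^{-K})$ for every $K$, where $g$ is the coupling. It extends to Brjuno-type recurrence and to some systems of positive entropy. For a rotation and a fixed typical hull with $b>\nu$, it holds for almost every large coupling but not for a generic one.
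\end{abstract}
\maketitle

\section{Introduction. Statement of the results}

This paper concerns the operators $H=\Delta+gV$ in $\ell^2(\DZ^d)$ given by
\begin{equation}\label{eq:H}
(H(\om;\theta)f)(x)=\sum_{|y-x|=1}f(y)+g\,V(x;\om;\theta)f(x),\qquad V(x;\om;\theta)=v(T^x\om;\theta).
\end{equation}
Here $g>0$, $T$ is an action of $\DZ^d$ on the torus $\Om=\DT^\nu$, and the hull $v$ depends on a parameter $\theta$ in a probability space $(\Theta,\DP)$. We ask when a typical hull produces localization at \emph{every} phase $\om$.

Few models have this property. They include monotone quasi-periodic potentials \cite{BLS}, for which sharp arithmetic results are available in dimension one \cite{JK,JLS}, and certain limit-periodic potentials \cite{P,DG}. For even continuous hulls over a circle rotation it fails at a generic phase \cite{JS}. For smooth random hulls, localization is known at almost every phase \cite{C12,CS}.

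Chulaevsky \cite{C09} considered `haarsh' hulls, built from dyadic step functions with the lacunary amplitudes $a_n=2^{-2bn^2}$. His main theorem asserts exponential and dynamical localization at every phase, outside a set of $\theta$ of measure $O(g^{-1})$. The detailed version \cite{C14}, written for Haar wavelets, adds unimodality of the eigenfunctions and simplicity of the spectrum, with an exceptional set of measure $\exp(-c\sqrt{\ln g})$. A KAM proof is presented in \cite{C22}. Both \cite{C14} and \cite{C22} point out that their arguments need amplitudes decaying faster than exponentially. We show that exponential decay suffices, and we determine the exact rate required.

Below, $|x|$ is the $\ell^1$-norm on $\DZ^d$, $\Lam_r(x)=\{y:|y-x|\le r\}$ and $\Lam_r=\Lam_r(0)$. We write $H_\Lam$ for the restriction of $H$ to $\ell^2(\Lam)$, and $\|\om\|$ for the max-norm distance from $\om\in\DT^\nu$ to $0$.

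\subsection{Conditions on the dynamical system}

An \emph{$n$-cell} is one of the $2^{\nu n}$ half-open dyadic cubes of side $2^{-n}$ in $\Om$. The $n$-cell containing $\om$ is denoted by $Q_n(\om)$. In \cite{C09} the action is assumed to satisfy the slow return condition
\begin{itemize}
\item[\cond{USR}] $\|T^x\om-\om\|\ge c|x|^{-A}$ for all $\om$ and all $x\neq0$,
\end{itemize}
together with the condition \cond{DIV} that the Lipschitz constant of $T^x$ grows at most polynomially in $|x|$.

In place of \cond{DIV} we bound the number of itineraries. An \emph{$(N,L)$-itinerary} is a family of cells $(Q_N(T^x\om))_{x\in\Lam_L}$ with $\om\in\Om$.
\begin{itemize}
\item[\cond{ENT}] There are $\kappa,h>0$ such that, for all $N,L\ge0$, the number of $(N,L)$-itineraries is at most $2^{\kappa N}e^{h(L+1)}$.
\end{itemize}
By Lemma~\ref{lem:ent}, this holds with $\kappa=\nu$ for all affine actions, including rotations and skew shifts. It also holds with $\kappa=\nu$ for all Lipschitz actions if $d=1$ or $\nu=1$.

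A rotation is written $T^x\om=\om+x\alpha$, where $x\alpha=x_1\alpha_1+\dots+x_d\alpha_d$. It is \emph{aperiodic} if $x\alpha\ne0$ for $x\ne0$. For $d=1$ we put
\[
\beta(\alpha)=\limsup_{q\to\infty}\,q^{-1}\ln(1/\|q\alpha\|).
\]

\subsection{Haarsh hulls with general amplitudes}

Let $1=a_0>a_1>\dots>0$ be summable. Attach to the cells $Q$ independent random variables $\theta_Q$, uniformly distributed in $[-1,1]$. The variables attached to the $n$-cells form the \emph{$n$-th generation}. The hull and its approximants are
\[
v(\om;\theta)=\sum_{n\ge1}a_n\theta_{Q_n(\om)},\qquad v_N(\om;\theta)=\sum_{n=1}^Na_n\theta_{Q_n(\om)}.
\]
Let $R_n$ be the least $|x|>0$ such that $Q_n(T^x\om)=Q_n(\om)$ for some $\om$. We replace \cond{USR} by either of the following conditions.
\begin{itemize}
\item[\cond{BR}] $\sum_{n\ge0}R_n^{-1}\ln(a_n/a_{n+1})<\infty$.
\item[\cond{ROT}] $d=1$, $a_n=2^{-bn}$, and $T$ is an aperiodic rotation with $\beta(\alpha)<\infty$.
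\end{itemize}
Under \cond{USR} we have $R_n\ge c2^{n/A}$, so the Brjuno-type condition \cond{BR} holds both for $a_n=2^{-2bn^2}$ and for $a_n=2^{-bn}$. In the latter case it is enough that $\|T^x\om-\om\|\ge c\exp(-|x|/\ln^{s}(2+|x|))$ for some $s>1$.

\subsection{Main results}

We say that $(g,\theta)$ has the property $\UL(m,L)$ if the following holds for \emph{every} $\om\in\Om$. The operator $H=H(\om;\theta)$ has pure point spectrum. For every eigenfunction $\psi$, the function $|\psi|$ attains its maximum at a site $\hx$, called a center of $\psi$, and
\[
|\psi(y)|\le e^{-m|y-\hx|}|\psi(\hx)|\qquad\text{for }|y-\hx|\ge L.
\]
Finally, for every bounded Borel function $f$,
\[
|\langle\one_x,f(H)\one_y\rangle|\le e^{-m|x-y|}\|f\|_\infty\qquad\text{for }|x-y|\ge L.
\]

\begin{theorem}\label{thm:loc}
Assume \cond{ENT}, $\limsup_n a_{n+1}/a_n<2^{-\kappa}$, and either \cond{BR} or \cond{ROT}. Fix $\eps\in(0,1)$ and $K>0$, and put $m_g=(1-\eps)\ln g$. There are $g_0,L,c>0$ with the following properties.
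\begin{enumerate}[\rm(A)]
\item For each $g\ge g_0$, $\UL(m_g,L)$ holds on an event of probability at least $1-g^{-K}$.
\item For almost every $\theta$ there is $g_1(\theta)$ such that, for Lebesgue almost every $g\ge g_1(\theta)$, $\UL(m_g,L')$ holds with some $L'=L'(g,\theta)$.
\item For each $g\ge g_0$, $\UL(m_g,0)$ holds on an event of probability at least $1-g^{-c}$. On this event, for every $\om$, the spectrum is simple, the normalized eigenfunctions satisfy $|\psi(\hx)|^2>1/2$, and their centers put the eigenvalues in bijection with $\DZ^d$.
\end{enumerate}
\end{theorem}

The rate is asymptotically optimal. Indeed, for $g\ge1$ the eigenvalue equation gives $\sup_{y_1\ge n+1}|\psi(y)|\ge(Cg)^{-1}\sup_{y_1\ge n}|\psi(y)|$. The theorem also covers systems that violate \cond{DIV}. One example is the product of a Diophantine circle rotation and a hyperbolic automorphism of $\DT^2$, which has positive entropy.

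The next two theorems show that the condition on the amplitudes is sharp, and that the null set of couplings in (B) cannot be removed.

\begin{theorem}\label{thm:deloc}
Let $T$ be an aperiodic rotation, satisfying \cond{USR} if $d\ge2$. Let $a_n=2^{-bn}$ with $0<b\le\nu$, and fix any $g>0$. For almost every $\theta$, the set of $\om$ for which $H(\om;\theta)$ has an exponentially decaying eigenfunction is meagre.
\end{theorem}

\begin{theorem}\label{thm:coupling}
Let $T$ be as in Theorem~\ref{thm:deloc}, and let $a_n=2^{-bn}$ with any $b>0$. For almost every $\theta$, the set of $(g,\om)\in(0,\infty)\times\Om$ for which $H(\om;\theta)$ has an exponentially decaying eigenfunction is meagre.
\end{theorem}

By the Kuratowski--Ulam theorem, Theorem~\ref{thm:coupling} excludes localization at every phase for a dense $G_\delta$ set of couplings. At a fixed coupling we obtain a dichotomy.

\begin{corollary}\label{cor:iff}
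Let $T$ be as in Theorem~\ref{thm:deloc}, and let $a_n=2^{-bn}$, $b>0$. Consider the property that $H(\om;\theta)$ has a basis of exponentially decaying eigenfunctions for every $\om$. If $b>\nu$, and also $\beta(\alpha)<\infty$ when $d=1$, then it holds outside a set of $\theta$ of measure $O(g^{-K})$, for every $K$. In all other cases it fails almost surely, for every $g>0$.
\end{corollary}

The threshold has a simple explanation. At accuracy $\delta$ there are about $\delta^{-\nu/b}$ distinguishable phases, and each produces a given resonance with probability about $\delta$.

Counting itineraries to treat all phases at once is Chulaevsky's idea \cite{C09,C14}. Bounds on the number of simultaneous resonances appear in \cite{C12,CS}. Section~\ref{sec:decay} is a form of multi-scale analysis \cite{FS,DK}, organized as a maximum principle with Agmon-type weights. Section~\ref{sec:res} combines a category argument in the spirit of \cite{JS,DMS} with a second moment computation and a level repulsion estimate.

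We note the limits of these results. For non-affine actions with $d\ge2$ and $\nu\ge2$ we do not know how to derive \cond{ENT} from \cond{DIV}, so in that case we recover the statement of \cite{C09} only under \cond{ENT}. We do not determine the exact arithmetic condition for $d\ge2$, or the behavior at a typical weak coupling for $b>\nu$. Theorems~\ref{thm:deloc} and~\ref{thm:coupling} do not exclude slowly decaying eigenfunctions.

\section{Partitions, itineraries and a Wegner bound}

\subsection{Counting itineraries}

\begin{lemma}\label{lem:ent}
Condition \cond{ENT} holds with $\kappa=\nu$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the maps $T^x$ are affine;
\item $\nu=1$ and the maps $T^x$ are homeomorphisms;
\item $d=1$ and $T^{\pm1}$ are Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $T^x\om=\mathsf M_x\om+t_x$, where $\|\mathsf M_x\|\le e^{C|x|}$. The itinerary of $\om\in[0,1)^\nu$ is determined by the integer parts of the coordinates of $2^N(\mathsf M_x\om+t_x)$, $x\in\Lam_L$. Hence it is determined by the position of $\om$ relative to $p\le2^Ne^{C(L+1)}$ hyperplanes. These divide $\DR^\nu$ into at most $Cp^\nu$ faces of all dimensions.

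(b) The itinerary is constant between consecutive points of $\bigcup_{x\in\Lam_L}T^{-x}(2^{-N}\DZ/\DZ)$. This set has at most $2^N|\Lam_L|$ points.

(c) Cover $\Om$ by $2^{\nu N}e^{C(L+1)}$ sets whose images under each $T^x$, $|x|\le L$, have diameter less than $2^{-N}$. Each image meets at most $2^\nu$ of the $N$-cells. So each set of the cover carries at most $2^{\nu(2L+1)}$ itineraries.
\end{proof}

\subsection{A Wegner bound}

Put $\hH=g^{-1}H=g^{-1}\Delta+V$. Let $\hH^{(N)}$ be the same operator with $v_N$ in place of $v$, and let $\hH^{(\infty)}=\hH$. We say that $(\Lam,\om)$ \emph{visits} the $n$-cells $Q_n(T^x\om)$, $x\in\Lam$. The next proof is the standard diagonal shift argument; cf.\ \cite{St}.

\begin{lemma}\label{lem:wegner}
Fix $\om$, a finite set $\Lam$, and $1\le n\le N\le\infty$. Conditionally on all generations except the $n$-th,
\[
\DP\big\{\dist(E,\spec\hH^{(N)}_\Lam(\om))\le\delta\big\}\le|\Lam|^2\delta/a_n .
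\]
Operators corresponding to pairs $(\Lam,\om)$ that visit pairwise disjoint sets of $n$-cells are conditionally independent.
\end{lemma}

\begin{proof}
The operator depends on the $p\le|\Lam|$ variables attached to the visited $n$-cells, which gives the second assertion. Adding $t$ to all these variables adds $a_nt$ to each eigenvalue. The same shift changes the uniform law on $[-1,1]^p$ by at most $pt/2$ in total variation. Taking $t=2\delta/a_n$, we see that the $i$-th eigenvalue lies in a given interval of length $2\delta$ with probability at most $p\delta/a_n$. Now sum over $i$.
\end{proof}

\subsection{Returns of a rotation}

\begin{lemma}\label{lem:returns}
Let $d=1$, and let $T$ be an aperiodic rotation with $\beta(\alpha)<\infty$. Put $P_n(\ell)=\#\{1\le p\le\ell:\|p\alpha\|<2^{-n}\}$. Then $\sum_{n\ge0}P_n(\ell)\le C\ell$.
\end{lemma}

\begin{proof}
There is $\beta'$ with $\|p\alpha\|\ge e^{-\beta'p}$ for all $p\ge1$. If $e_p\in\DR^\nu$ is a shortest representative of $p\alpha$, then $pe_q-qe_p\in\DZ^\nu$. Therefore
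\begin{equation}\label{eq:parallel}
p\|q\alpha\|+q\|p\alpha\|<1\quad\Longrightarrow\quad p\|q\alpha\|=q\|p\alpha\|.
\end{equation}
Let $s=2^{-n}$, and let $q=q_n$ be the least positive integer with $w:=\|q\alpha\|<2s$. The integers counted by $P_n$, together with $0$, are at least $q$ apart. So $P_n\le\ell/q$. If $q\ge s^{-1/2}/4$, this gives $P_n\le4s^{1/2}\ell$.

Suppose that $q<s^{-1/2}/4$ and $2w\ell\ge1$. If two counted integers differ by $p<1/(2w)$, then \eqref{eq:parallel} applies and gives $pw<2qs$. Thus a half-open interval of length $1/(2w)$ contains at most $1+2s/w\le4s/w$ counted integers. At most $4w\ell$ such intervals cover $(0,\ell]$, so $P_n\le16s\ell$. The bounds obtained so far sum to at most $C\ell$.

For the remaining $n$ with $P_n>0$, we have $q_n\le\ell$ and $\|q_n\alpha\|<1/(2\ell)$. If $q_n<q_{n'}$ were two such values, \eqref{eq:parallel} would give $\|q_n\alpha\|<\|q_{n'}\alpha\|$, contrary to the minimality of $q_{n'}$. So all these $n$ share one value $q$. They satisfy $2^{1-n}>e^{-\beta'q}$, so there are at most $Cq$ of them. Each contributes at most $\ell/q$.
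\end{proof}

\section{Separation of resonant balls}\label{sec:sep}

In this section and the next we work under the hypotheses of Theorem~\ref{thm:loc}.

\subsection{Scales}

Choose $b>\kappa$ such that $a_n\le C2^{-bn}$; under \cond{ROT} take the given $b$. We also have $\sum_{i>n}a_i\le Ca_{n+1}$. Put
\[
\chi=(1-\kappa/b)/4,\qquad\sigma=\eps/4.
\]
Fix an integer $k\ge4/\eps$ with $\sigma(2\chi k-2)\ge K+1$, and let $Y=200k^2$. We consider couplings $g\ge G$, where $G$ is large in terms of all these data. The constants $C,c$ do not depend on $G$, $g$ or the scale index $j$. Set
\[
\mu=\sigma\ln G,\qquad m=(1-\sigma)\ln G-\ln(2d),
\]
\[
r_0=0,\quad r_j=Y^{j+1}\ \ (j\ge1),\qquad L_j=3Yr_{j+1},\qquad t_j=\mu Y^j,\qquad\delta_j=e^{-t_j}.
\]

Given $g,\om,\theta,E$, the set of resonant sites of level $j$ is
\[
S_j=\{x\in\DZ^d:\ \dist(E,\spec\hH_{\Lam_{r_j}(x)})\le\delta_j\}.
\]
Call a subset of $S_j$ \emph{separated} if its points are more than $2r_j$ apart. Let $p_j(\ell)$ be the largest size of a separated subset of $S_j$ lying on a nearest-neighbor path of length at most $\ell$. We shall establish two properties:
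\begin{itemize}
\item[(S)] $\sum_{j\ge0}r_{j+1}\,(p_j(\ell)-k)_+\le\ell/(12k)$ for all $\ell\ge0$;
\item[(P$_j$)] no two points of $S_j$ are at a distance belonging to $(2r_j,L_j]$.
\end{itemize}

Let $n(t)=\max\{n:a_n\ge e^{-t}\}$, and put $n_j=n(\chi t_j)$ and $N_j=n(t_j)$. For large $G$ we have $1\le n_j\le N_j$, and
\begin{equation}\label{eq:scales}
a_{n_j}\ge\delta_j^\chi,\qquad\|v-v_{N_j}\|_\infty\le C\delta_j,\qquad2^{\kappa N_j}\le C\delta_j^{4\chi-1}.
\end{equation}
Since $L_j=3Y^3t_j/\mu$, any factor of the form $Ce^{CL_j}$ is at most $\delta_j^{-\chi}$ for large $G$, uniformly in $j$.

Condition \cond{BR} says that $\int_0^\infty dt/R_{n(t)}<\infty$. As $R_n$ is nondecreasing, it implies $R_{n(t)}\ge ct$. The same bound holds under \cond{ROT}, where $R_n\ge\max(1,cn)$. Hence, for large $G$,
\begin{equation}\label{eq:Rn}
R_{n_j}>2L_j\qquad\text{for all }j\ge0.
\end{equation}

\subsection{Multiple resonances}

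\begin{lemma}\label{lem:S}
Outside an event of probability at most $CG^{-K-1}$, property \textup{(S)} holds simultaneously for all $g\ge G$, $\om\in\Om$ and $E\in\DR$.
\end{lemma}

\begin{proof}
Call the level $j$ \emph{bad} if there are $g\ge G$, $E$ and $\om_1,\dots,\om_k$ such that the pairs $(\Lam_{r_j},\om_i)$ visit pairwise disjoint sets of $n_j$-cells, and $\dist(E,\spec\hH_{\Lam_{r_j}}(\om_i))\le\delta_j$ for all $i$.

Replace $v$ by $v_{N_j}$, and replace $(g^{-1},E)$ by the nearest point of a grid of mesh $\delta_j$ with at most $C\delta_j^{-2}$ points. The distances to the spectra remain at most $C\delta_j$. The operators and the visited cells now depend on $\om_i$ only through its $(N_j,r_j)$-itinerary. By \cond{ENT}, Lemma~\ref{lem:wegner} and \eqref{eq:scales}, the level $j$ can be bad only on an event of probability at most
\[
C\delta_j^{-2}\Big(C\delta_j^{4\chi-1}e^{h(r_j+1)}\,|\Lam_{r_j}|^2\delta_j^{1-\chi}\Big)^k\le C\delta_j^{2\chi k-2}.
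\]
The sum over $j$ is at most $CG^{-K-1}$.

Assume now that no level is bad. Consider a separated subset of $S_j$ on a path of length at most $\ell$, together with the disjoint balls of radius $r_j$ around its points. No $k$ of these balls visit pairwise disjoint sets of $n_j$-cells.

Under \cond{BR}, cut the path into at most $1+2\ell/R_{n_j}$ pieces of diameter less than $R_{n_j}/2$. By \eqref{eq:Rn}, the union of the balls centered on one piece has diameter less than $R_{n_j}$. So these balls visit disjoint sets of $n_j$-cells, and
\[
p_j(\ell)\le k+2k\ell/R_{n_j}.
\]

Under \cond{ROT}, suppose that the balls around $x<x'$ visit a common $n_j$-cell. Then $|x'-x-p|\le2r_j$ for some $p\in[1,2\ell]$ with $\|p\alpha\|<2^{-n_j}$. For given $x$ and $p$, at most two of our points $x'$ satisfy this inequality. Selecting balls greedily from left to right, we get
\[
p_j(\ell)\le k+2kP_{n_j}(2\ell).
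\]

In both cases $p_j(\ell)-k\le f(\chi t_j)$, where $f\ge0$ is nonincreasing and $\int_0^\infty f\le C\ell$. In the second case this follows from Lemma~\ref{lem:returns}. The intervals $[\chi t_j/2,\chi t_j]$ are disjoint and $r_{j+1}=Y^2t_j/\mu$, so
\[
\sum_jr_{j+1}f(\chi t_j)\le\frac{2Y^2}{\chi\mu}\int_0^\infty f\le\frac{C\ell}{\mu}.
\]
This gives (S) for large $G$.
\end{proof}

\subsection{Double resonances}

\begin{lemma}\label{lem:P}
Fix $g\ge G$ and $j\ge0$. Outside an event of probability at most $\delta_j^{2\chi}$, property \textup{(P$_j$)} holds for all $\om$ and $E$. The exceptional event is jointly measurable in $(g,\theta)$.
\end{lemma}

\begin{proof}
Suppose (P$_j$) fails. After a translation, there are $\om$ and $x$ with $2r_j<|x|\le L_j$ such that the spectra of $\hH^{(N_j)}(\om)$ on $\Lam_{r_j}$ and on $\Lam_{r_j}(x)$ are within $C\delta_j$ of each other. This is a closed condition on $(g,\theta)$. It depends on $\om$ only through its $(N_j,2L_j)$-itinerary.

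By \eqref{eq:Rn}, the two balls visit disjoint sets of $n_j$-cells. Apply Lemma~\ref{lem:wegner} to the second ball at each eigenvalue of the first, and sum over $x$ and the itineraries. The probability is at most
\[
C\delta_j^{4\chi-1}e^{h(2L_j+1)}\,|\Lam_{L_j}|\,|\Lam_{r_j}|^3\,\delta_j^{1-\chi}\le\delta_j^{2\chi}.\qedhere
\]
\end{proof}

\section{Decay of eigenfunctions}\label{sec:decay}

The three lemmas of this section are deterministic. We fix $g\ge G$, $\om$, $\theta$ and $E$, and we assume (S).

\subsection{A distance that ignores resonances}

For each $i$ choose a maximal separated subset $S_i'$ of $S_i$. The balls $\Lam_{3r_{i+1}}(z)$, $z\in S_i'$, are the \emph{blocks of level $i$}. By maximality, for every $x\in S_i$ the ball $\Lam_{2r_{i+1}}(x)$ lies in such a block.

Consider chains from $x$ to $y$ made of nearest-neighbor steps and of jumps, where a jump joins two points of one block of level less than $j$. Let $\rho_j(x,y)$ be the least number of steps in such a chain; jumps are not counted. Then $\rho_j$ is a pseudometric, $\rho_0(x,y)=|x-y|$, and $\rho_{j+1}\le\rho_j$.

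\begin{lemma}\label{lem:agmon}
We have $\rho_j(x,y)\ge(1-\frac1{2k})|x-y|-12kr_j$.
\end{lemma}

\begin{proof}
Among the optimal chains take one with the fewest jumps. It uses each block at most once, since otherwise a part of it could be replaced by a single jump. Replace each jump of level $i$ by a path of length at most $6r_{i+1}$ through the center of its block. The resulting path has some length $\ell\ge|x-y|$, so at most $p_i(\ell)$ blocks of level $i$ were used. By (S),
\[
\ell\le\rho_j(x,y)+\sum_{i<j}6r_{i+1}p_i(\ell)\le\rho_j(x,y)+\frac{\ell}{2k}+12kr_j.\qedhere
\]
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $u$ be any solution of $\hH u=Eu$ on $\DZ^d$. Let $\varphi$ be a real function with $|\varphi(y)-\varphi(y')|\le m\rho_j(y,y')$ for all $y,y'$. Suppose that $u(x)\ne0$ and that $x$ maximizes $e^\varphi|u|$ on $\Lam_{2r_j+1}(x)$. Then $x\in S_j$.
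\end{lemma}

\begin{proof}
Normalize $u(x)=1$. For $j=0$, the equation at $x$ gives
\[
|V(x)-E|\le2dg^{-1}e^m\le\delta_0.
\]

Let $j\ge1$, and assume the lemma for $j-1$. Since $\rho_j\le\rho_{j-1}$, we have $x\in S_{j-1}$. So $\Lam=\Lam_{2r_j}(x)$ lies in a block of level $j-1$. Hence $\varphi$ is constant on $\Lam$, and $|u|\le1$ there.

The set $S_{j-1}\cap\Lam$ is covered by at most $k$ balls $\Lam_{2r_{j-1}}(z_i)$. Otherwise it would contain $k+1$ separated points. They would lie on a path of length at most $4kr_j$, and (S) would give $r_j\le r_j/3$. Consequently one of the $k+1$ integers $s\in\{0,r_j/k,2r_j/k,\dots,r_j\}$ differs from every $|z_i-x|$ by at least $r_j/(2k)$. Fix this $s$.

Let $|y-x|\in\{s,s+1\}$ and $u(y)\ne0$. Let $z$ maximize $e^{-m\rho_{j-1}(y,\cdot)}|u|$ on $\Lam$. By the induction hypothesis, either $z\in S_{j-1}$ or $\Lam_{2r_{j-1}+1}(z)\not\subset\Lam$. In both cases
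\[
|y-z|\ge r_j/(2k)-2r_{j-1}-1.
\]
Since $\max(1,r_{j-1})\le r_j/Y$, Lemma~\ref{lem:agmon} gives
\[
\rho_{j-1}(y,z)\ge\frac{r_j}{4k}-\frac{14kr_j}{Y}\ge\frac{r_j}{8k}.
\]
Therefore $|u(y)|\le e^{-m\rho_{j-1}(y,z)}|u(z)|\le e^{-mr_j/(8k)}$.

Put $f=u\one_{\Lam_s(x)}$, so that $\|f\|\ge1$. The vector $(\hH-E)f$ is supported on the spheres of radii $s$ and $s+1$ around $x$. Each of its entries is $\pm g^{-1}$ times a sum of at most $2d$ values of $u$ on these spheres. For large $G$ we get
\[
\|(\hH-E)f\|\le(2r_j+3)^{d/2}e^{-mr_j/(8k)}\le e^{-mr_j/(16k)}\le e^{-\mu r_j/Y}=\delta_j.
\]
As $f$ is supported in $\Lam_{r_j}(x)$, this shows that $x\in S_j$.
\end{proof}

\begin{lemma}\label{lem:decay}
Assume in addition \textup{(P$_j$)} for all $j\ge J$. Let $u\neq0$ be a polynomially bounded solution of $\hH u=Eu$. Then $|u|$ attains its maximum. Every maximum point $\hx$ belongs to $\bigcap_jS_j$, and
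\[
|u(y)|\le e^{-(1-1/k)m|y-\hx|}|u(\hx)|\qquad\text{for }|y-\hx|\ge Yr_J.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:agmon}, the function $e^{-m\rho_j(y,\cdot)}|u|$ attains its maximum on $\DZ^d$, at some point $z_j(y)$. Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:zj}
z_j(y)\in S_j,\qquad|u(y)|\le e^{-m\rho_j(y,z_j(y))}|u(z_j(y))|.
\end{equation}

We first show that $u$ tends to zero at infinity. After a translation, $u(0)\ne0$. Then \eqref{eq:zj}, Lemma~\ref{lem:agmon} and the polynomial bound imply $|z_j(0)|\le25kr_j$ for large $j$. Let $Yr_j\le|y|\le Yr_{j+1}$ and $z=z_j(y)$. By (P$_j$), applied to $z$ and $z_j(0)$, either $|z|\le|y|/2$ or $|z|\ge2|y|$. With $t=\max(|y|,|z|)$ we get
\[
\rho_j(y,z)\ge t/4-12kr_j\ge t/8.
\]
So $|u(y)|\le C(1+t)^Ce^{-mt/8}$, which tends to zero as $|y|\to\infty$.

Let $\hx$ be a maximum point. Lemma~\ref{lem:max} with $\varphi=0$ gives $\hx\in S_j$ for all $j$. Let $j\ge J$ and $Yr_j\le|y-\hx|\le Yr_{j+1}$. By (P$_j$), every $z\in S_j$ satisfies $|y-z|\ge|y-\hx|-2r_j$. Hence
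\[
\rho_j(y,z)\ge\big(1-\tfrac1{2k}\big)|y-\hx|-14kr_j\ge\big(1-\tfrac1k\big)|y-\hx|,
\]
and \eqref{eq:zj} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}

Let $G$ be the power of $2$ with $G\le g<2G$. For large $g$ we have $(1-1/k)m\ge m':=(1-\eps/2)\ln g$. Suppose that (S) and all (P$_j$), $j\ge J$, hold for every $\om$ and $E$. Put $L_*=Yr_J$.

By the Schnol--Berezanskii theorem \cite{B}, spectrally almost every energy admits a nonzero polynomially bounded solution. By Lemma~\ref{lem:decay}, each such energy is an eigenvalue. So the spectrum is pure point, and every eigenfunction satisfies
\[
|\psi(y)|\le e^{-m'(|y-\hx|-L_*)_+}|\psi(\hx)|.
\]
If $\|\psi\|=1$, then $|\psi(\hx)|^{-2}\le C_*:=\sum_ye^{-2(|y|-L_*)_+}$. By Bessel's inequality, at most $C_*$ elements of an orthonormal eigenbasis share a center. Thus, for $\|f\|_\infty\le1$,
\[
|\langle\one_x,f(H)\one_y\rangle|\le C_*e^{2m'L_*}\sum_ze^{-m'(|x-z|+|z-y|)}\le CC_*e^{2m'L_*}e^{-(m'-1)|x-y|}.
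\]
For large $g$, the right side is at most $e^{-m_g|x-y|}$ as soon as
\[
\eps|x-y|\ge8L_*+4\ln(CC_*)/\ln g.
\]
So $\UL(m_g,L)$ holds with an $L$ that depends on $J$ but not on $g$. If $J=0$, then $L_*=0$, and we may take $L=0$ for large $g$.

(A) Choose $J$ with $2\chi\sigma Y^J\ge K+1$. The events excluded in Lemma~\ref{lem:S}, and in Lemma~\ref{lem:P} for $j\ge J$, have total probability at most $CG^{-K-1}\le g^{-K}$.

(B) By Lemma~\ref{lem:S} and the Borel--Cantelli lemma, almost surely (S) holds for all large dyadic $G$ and all $g\ge G$, $\om$, $E$. For each large $g$, Lemma~\ref{lem:P} shows in the same way that almost surely (P$_j$) holds for all large $j$ and all $\om$, $E$. Fubini's theorem gives (B).

(C) Take $J=0$. The excluded probability is at most $CG^{-K-1}+2G^{-2\chi\sigma}\le g^{-c}$. The intervals $(2r_j,L_j]$ cover the positive integers, so for each $E$ the set $\bigcap_jS_j$ has at most one point. Every eigenfunction with eigenvalue $E$ is maximal at this point, and in particular does not vanish there. Hence the eigenspace is one-dimensional.

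For large $g$ we have $\sum_{y\ne0}e^{-2m'|y|}<1$. This gives $|\psi(\hx)|^2>1/2$, so different eigenvalues have different centers. If a site $x$ were not a center, Parseval's identity would give $1\le\sum_{z\ne x}e^{-2m'|x-z|}<1$. \qed

\section{Unavoidable resonances}\label{sec:res}

From now on $T$ is an aperiodic rotation, satisfying \cond{USR} if $d\ge2$, and $a_n=2^{-bn}$ with $b>0$. The parameters of Section~\ref{sec:sep} are no longer in use. Write $V_\om=V(\cdot\,;\om;\theta)$, and let $\cF_n$ be the $\sigma$-algebra generated by the first $n$ generations.

\subsection{Level repulsion}

An \emph{$(M,\eta,R)$-pair at $(x,E)$} consists of two real functions $f_0,f_x$, supported in $\Lam_R$, such that
\[
f_0(0)=f_x(x)=1,\qquad f_0(x)=f_x(0)=0,
\]
and such that both satisfy $\|f\|\le M$ and $\|(H-E)f\|\le M\eta$.

\begin{lemma}\label{lem:repulsion}
Let $d\ge2$, and fix $M$ and $N_0$. There is $C_1$ with the following property. Let $R\ge C_1$, $2\le|x|<R$, $\eta\le R^{-C_1|x|}$, $g\in[1/M,M]$, $|E|\le M$ and $\om\in\Om$. Then
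\[
\DP\{H(\om;\theta)\text{ has an $(M,\eta,R)$-pair at }(x,E)\mid\cF_{N_0}\}\le\eta^2/R.
\]
\end{lemma}

\begin{proof}
By \cond{USR} there is $n>N_0$ with $2^n\le CR^A$ such that the points $T^y\om$, $y\in\Lam_R$, lie in distinct $n$-cells. Condition on all other generations. The values $W(y)=gV_\om(y)$, $y\in\Lam_R$, are then independent, with densities at most $CR^{Ab}$. Put $\Lam^0=\Lam_R\setminus\{0,x\}$.

Fix $W$ on $\Lam^0$. The existence of $f_0$ does not depend on $W(x)$. Suppose that two values $t,t'$ of $W(0)$, with operators $H,H'$, admit functions $f_0,f_0'$. Then
\[
|t-t'|=|\langle f_0',(H-E)f_0\rangle-\langle(H'-E)f_0',f_0\rangle|\le2M^2\eta.
\]
The same argument applies to $f_x$ and $W(x)$. So, given $W$ on $\Lam^0$, a pair exists with probability at most $CR^{2Ab}\eta^2$. It remains to show that $f_0$ can exist only on an event of probability at most $CR^{-2Ab-2}$ determined by $W|_{\Lam^0}$.

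Let $\Gamma$ be the set of interior vertices of a shortest lattice path from $0$ to $x$. Let $y_1,\dots,y_p$ be the sites of $\Lam^0\setminus\Gamma$ adjacent to $\Gamma\cup\{0\}$, so that $p\le2d|x|$. Define
\[
\Lam^i=\Lam^0\setminus\{y_1,\dots,y_i\},\qquad\cG_i=(H_{\Lam^i}-E)^{-1},\qquad\tau_i=\langle\Delta\one_x,\cG_i\Delta\one_0\rangle,
\]
where the vectors are restricted to $\Lam^i$. The path $\Gamma$ is a connected component of $\Lam^p$, and it contains the only remaining neighbor of $0$. Hence
\[
|\tau_p|=|\det(H_\Gamma-E)|^{-1}\ge C^{-|x|}.
\]
By the Schur complement formula,
\[
\tau_{i-1}=\tau_i+\frac{B_i}{W(y_i)-\Sigma_i},\qquad|\Sigma_i|\le M+2d\|\cG_i\|,
\]
where $\tau_i$, $B_i$ and $\Sigma_i$ depend only on $W|_{\Lam^i}$. If $\tau_i\ne0$, put $\Sigma_i'=\Sigma_i-B_i/\tau_i$. Then
\[
\tau_{i-1}=\tau_i\,\frac{W(y_i)-\Sigma_i'}{W(y_i)-\Sigma_i}.
\]
Let $s=R^{-3Ab-2d-3}$. By Lemma~\ref{lem:wegner} and the density bound, outside an event of probability at most $CR^{2d+1+Ab}s=CR^{-2Ab-2}$ we have $\|\cG_i\|\le1/s$ for all $i$, and $|W(y_i)-\Sigma_i'|\ge s$ whenever $\tau_i\neq0$. In that case
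\[
|\tau_0|\ge C^{-|x|}(cs^2)^{2d|x|}.
\]

On the other hand, suppose that $f_0$ exists, and write $f_0=\one_0+f$ with $f$ supported in $\Lam^0$. Restricting $(H-E)f_0$ to $\Lam^0$ gives $\|f+\cG_0\Delta\one_0\|\le M\eta/s$. Evaluating it at $x$ gives $|\langle\Delta\one_x,f\rangle|\le M\eta$. Thus $|\tau_0|\le C\eta/s$, which contradicts the lower bound if $C_1$ is large.
\end{proof}

\begin{lemma}\label{lem:simple}
Fix $\om$. Almost surely, for all $g>0$, no eigenvalue of $H(\om;\theta)$ has two linearly independent exponentially decaying eigenfunctions.
\end{lemma}

\begin{proof}
For $d=1$ this follows from the constancy of the Wronskian. Let $d\ge2$, and let $\psi,\psi'$ be two such eigenfunctions, which we may take real. The vectors $(\psi(z),\psi'(z))$ span $\DR^2$. Infinitely many of them are nonzero, since an eigenfunction cannot have finite support. So they are independent at two sites $z$ and $z+x$ with $|x|\ge2$.

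Take linear combinations, translate by $z$, and truncate to $\Lam_R$. For some integer $M$ and all large $R$, with $\eta=e^{-\sqrt R}$, we obtain an $(M,\eta,R)$-pair at $(x,E)$ for $H(T^z\om;\theta)$. After enlarging $M$, we may move $(g,E)$ to a grid of mesh $\eta$ in $[1/M,M]\times[-M,M]$. For fixed $z,x,M$, Lemma~\ref{lem:repulsion} bounds the probability of a pair at some grid point by $C/R$. Let $R\to\infty$, and then take the union over $z,x,M$.
\end{proof}

\subsection{Compact classes of eigenfunctions}

Let $\phi$ run over a countable dense set of real unit vectors in $\ell^2(\DZ^d)$, and let $M$ run over the positive integers. Let $\cK=\cK(\phi,M)$ be the set of real unit vectors $\psi$ with
\[
\|\psi-\phi\|\le1/2,\qquad\psi(0)\ge1/M,\qquad|\psi(y)|\le Me^{-|y|/M}\quad(y\in\DZ^d).
\]
Each $\cK$ is compact, and $\langle\psi,\psi'\rangle\ge1/2$ for $\psi,\psi'\in\cK$. If $H(\om;\theta)$ has an exponentially decaying eigenfunction, then some $H(T^z\om;\theta)$ has an eigenvector in some $\cK$.

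If $\Delta+W$ and $\Delta+W'$ have eigenvectors $\psi,\psi'\in\cK$ with eigenvalues $E,E'$, then
\begin{equation}\label{eq:diff}
E-E'=\langle\psi,\psi'\rangle^{-1}\sum_y\psi(y)\psi'(y)\,(W(y)-W'(y)).
\end{equation}
In particular, an operator has at most one eigenvalue with an eigenvector in $\cK$.

Let $\Om^*$ be the set of phases whose orbit avoids the boundaries of all cells. It is an invariant dense $G_\delta$ set of full measure, and each map $\om\mapsto V_\om(y)$ is continuous at its points. By compactness of $\cK$, the set
\[
X_\cK(\theta)=\{(g,\om)\in(0,\infty)\times\Om^*:\ H(\om;\theta)\text{ has an eigenvector in }\cK\}
\]
is closed in $(0,\infty)\times\Om^*$. Theorem~\ref{thm:coupling} will follow once we show that each $X_\cK(\theta)$ is nowhere dense. Theorem~\ref{thm:deloc} will follow from the same statement for its section at a given $g$.

\subsection{Close returns}

By Dirichlet's principle and aperiodicity, there is a sequence of sites $x$, with $|x|\to\infty$, along which $\|x\alpha\|^\nu\le C|x|^{-d}$. From now on $x$ belongs to this sequence, and $x>0$ if $d=1$. Put $\gamma=x\alpha$, and define $N$ by $2^{-N}\le\|\gamma\|<2^{1-N}$. Then
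\begin{equation}\label{eq:dirichlet}
2^{\nu N}\ge c|x|^d.
\end{equation}
Set
\[
\xi_\om=a_N^{-1}(V_\om-V_{\om+\gamma}),\qquad\|\xi\|_M=\sum_ye^{-|y|/M}|\xi(y)|.
\]
Call $\om$ \emph{$B$-typical} for $x$ if
\[
Q_n(\om+y\alpha)=Q_n(\om+y\alpha+\gamma)\quad\text{whenever}\quad2^{N-n}\ge B(1+|y|)^{d+1}.
\]
For given $n$ and $y$, the two cells differ on a set of $\om$ of measure at most $\nu2^n\|\gamma\|$. Summing over $n$ and $y$, we see that the phases which are not $B$-typical have measure at most $C/B$.

\begin{lemma}\label{lem:steer}
Fix $M,B,\eps>0$ and a finitely supported $\zeta:\DZ^d\to[-1,1]$. There are $r,c>0$ such that the following holds for all large $x$ and every $B$-typical $\om$. Put $t=\theta_{Q_N(\om)}$. There is an event of probability at least $c$, determined by the variables of generations $N-r,\dots,N+r$ other than $t$, on which
\[
\|\xi_\om-\zeta\|_M\le\eps\qquad\text{whenever }|t-\zeta(0)|\le c.
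\]
\end{lemma}

\begin{proof}
We have
\[
\xi_\om(y)=\sum_n2^{b(N-n)}\big(\theta_{Q_n(\om+y\alpha)}-\theta_{Q_n(\om+y\alpha+\gamma)}\big),
\]
and only the terms with $2^{N-n}<B(1+|y|)^{d+1}$ can be nonzero. So we can choose $r$, independently of $x$, $\om$ and $\theta$, such that the terms with $|y|>r$ or $|n-N|>r$ contribute at most $\eps/2$ to the norm. We also take $r$ so large that $\zeta$ is supported in $\Lam_r$.

The remaining terms involve a bounded number of variables, with bounded coefficients. For large $x$, aperiodicity and $\|\gamma\|\ge2^{-N}$ show that the cells $Q_N(\om+y\alpha)$ and $Q_N(\om+y\alpha+\gamma)$, $y\in\Lam_r$, are all distinct. Require $|\theta_{Q_N(\om+y\alpha)}-\zeta(y)|\le c'$ for $y\in\Lam_r$, and $|\theta_Q|\le c'$ for the other variables involved. For small $c'$ this gives $\|\xi_\om-\zeta\|_M\le\eps$. The conditions on the variables other than $t$ define the required event.
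\end{proof}

\subsection{Proof of Theorem \ref{thm:deloc}}

Fix $g$, a class $\cK=\cK(\phi,M)$, and a cell $U$. Let $\cV$ be the set of bounded real potentials $V$ such that $\Delta+gV$ has an eigenvector in $\cK$, and denote the eigenvalue by $E(V)$. We may assume $\cV\ne\varnothing$. There are countably many pairs $(\cK,U)$, so it suffices to show that
\[
\cE=\{\theta:\ V_\om\in\cV\text{ for all }\om\in U\cap\Om^*\}
\]
has probability zero. This set is closed in the product topology, hence measurable. We are free to shrink $U$.

\smallskip\noindent\emph{Step 1. Extension of the eigenvalue.}
Put $c_0=g/M^2$ and $w_y=2gM^2e^{-|y|/M}$. By \eqref{eq:diff}, we have $E(V)-E(V')\le\Phi(V-V')$ on $\cV$, where
\[
\Phi(\xi)=\max\{c_0\xi(0),w_0\xi(0)\}+\sum_{y\ne0}w_y|\xi(y)|.
\]
The functional $\Phi$ is subadditive. So McShane's formula
\[
F(V)=\inf_{V'\in\cV}\big(E(V')+\Phi(V-V')\big)
\]
defines a finite function on all bounded potentials. It agrees with $E$ on $\cV$ and satisfies $F(V)-F(V')\le\Phi(V-V')$ everywhere. Put
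\[
D(\om)=F(V_\om)-F(V_{\om+\gamma}),\qquad\text{so that}\qquad|D(\om)|\le w_0a_N\|\xi_\om\|_M.
\]

Choose $r_*$ with $\eps_0:=\sum_{|y|>r_*}w_y\le c_0^2/(32w_0)$. Shrink $U$ so that $U\cap(U+y\alpha)=\varnothing$ for $0<|y|\le r_*$. Let $U'$ be the union of those $N$-cells that lie in the cube concentric with $U$ of half its side and have their lower corner in $2^{2-N}\DZ^\nu$. For large $x$ we have
\[
\mes U'=2^{-3\nu}\mes U,\qquad U'+\gamma\subset U\setminus U'.
\]

Let $\om\in U'$, and let $Q\subset U'$ be an $n$-cell with $n\ge N$. On $\Lam_{r_*}$, the variable $\theta_Q$ does not affect $V_{\om+\gamma}$. It affects $V_\om$ there only at the origin, and only if $\om\in Q$. Hence the difference quotients of $D(\om)$ with respect to $a_n\theta_Q$ lie in
\begin{equation}\label{eq:slopes}
[c_0/2,\,2w_0]\quad\text{if }\om\in Q,\qquad[-2\eps_0,\,2\eps_0]\quad\text{if }\om\notin Q.
\end{equation}

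Let $K\ge1$ be a constant, to be chosen in Step 4 in terms of $g,b,M$. Define
\[
\lambda=e^{-K|x|^d},\qquad\eta=a_N\lambda,\qquad Z=\mes\{\om\in U':|D(\om)|\le\eta\}.
\]
Fix $N_0$. In Steps 2--4, probabilities and expectations are conditional on $\cF_{N_0}$, and $x$ is large. The constants in Steps 2 and 3 do not depend on $N_0$ or $x$.

\smallskip\noindent\emph{Step 2. The first moment.}
Choose $B$ so that at least half of $U'$ is $B$-typical. For a typical $\om\in U'$, apply Lemma~\ref{lem:steer} with $\zeta=0$ and $\eps=c_0/(8w_0)$. On the resulting event, $|D(\om)|\le c_0a_N/8$ at $t=0$. By \eqref{eq:slopes}, $D(\om)$ vanishes at some $|t|\le1/4$, and $|D(\om)|\le\eta$ on an interval of values of $t$ of length $\lambda/w_0$. Thus
\begin{equation}\label{eq:first}
\DE Z\ge c\lambda.
\end{equation}

\smallskip\noindent\emph{Step 3. The second moment.}
For distinct $\om,\om'\in U'$, let $j$ be the least integer $j\ge N$ with $Q_j(\om)\ne Q_j(\om')$. Freeze all variables except
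\[
s=a_N\theta_{Q_N(\om)},\qquad s'=a_j\theta_{Q_j(\om')}.
\]
Suppose that $|D(\om)|\le\eta$ and $|D(\om')|\le\eta$ at two points $(s_1,s_1')$ and $(s_2,s_2')$. By \eqref{eq:slopes},
\[
\tfrac12c_0|s_1-s_2|\le2\eta+2\eps_0|s_1'-s_2'|,\qquad\tfrac12c_0|s_1'-s_2'|\le2\eta+2w_0|s_1-s_2|.
\]
Since $16w_0\eps_0/c_0^2\le1/2$, both differences are at most $C\eta$. Therefore
\[
\DP\{|D(\om)|\le\eta,\ |D(\om')|\le\eta\}\le C\lambda\min(1,2^{b(j-N)}\lambda).
\]
The pairs $(\om,\om')$ with $j=N+i$, $i\ge1$, have measure at most $2^{-\nu(N+i-1)}$. We now use $b\le\nu$, and then \eqref{eq:dirichlet}:
\begin{equation}\label{eq:second}
\begin{aligned}
\DE Z^2&\le C\lambda^2+C\lambda2^{-\nu N}\sum_{i\ge1}\min(2^{-\nu i},\lambda)\\
&\le C\lambda^2\big(1+2^{-\nu N}K|x|^d\big)\le C\lambda^2.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 4. Resonances are rare on $\cE$.}
Let $\theta\in\cE$, $\om\in U'\cap\Om^*$ and $|D(\om)|\le\eta$. Since $V_{\om+\gamma}=V_\om(\cdot+x)$, the operator $H(\om;\theta)$ has eigenvectors $\psi,\psi'$ with
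\[
\psi\in\cK,\qquad\psi'(\cdot+x)\in\cK,
\]
whose eigenvalues satisfy $|E-E'|\le\eta$.

Let $d=1$, and put $f=\psi'-(\psi'(0)/\psi(0))\psi$. For large $x$ we have $f(0)=0$, $f(x)\ge1/(2M)$ and $\|(H-E')f\|\le\eta$. Summation by parts gives
\[
\psi(0)f(1)=(E'-E)\sum_{y\le0}\psi(y)\psi'(y),
\]
so $|f(1)|\le M\eta$. The three-term recursion now yields $|f(x)|\le C_2^{x}\eta$, with $C_2=C_2(g,b,M)$. If we take $K>\ln C_2$, this is a contradiction for large $x$. Thus $Z=0$ on $\cE$.

Let $d\ge2$, and take $K=1$ and $R=|x|^{d+1}$. By \cond{USR} we have $a_N\ge c|x|^{-Ab}$, so the tails of $\psi$ and $\psi'$ outside $\Lam_R$ have norm at most $\eta$. Linear combinations of their truncations form an $(M',\eta,R)$-pair at $(x,E_0)$, for some $E_0\in\eta\DZ\cap[-M',M']$. Here $M'\ge\max(g,1/g)$ does not depend on $x$. Since $d\ge2$, we have $\eta\le R^{-C_1|x|}$ for large $x$. Lemma~\ref{lem:repulsion}, summed over $E_0$ and integrated over $\om$, gives $\DE[Z\one_\cE]\le C\eta/R$.

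In both cases $\DE[Z\one_\cE]=o(\lambda)$ as $|x|\to\infty$.

\smallskip\noindent\emph{Step 5. Conclusion.}
For large $x$, Step 4, \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality give
\[
\tfrac12c\lambda\le\DE[Z\one_{\cE^c}\mid\cF_{N_0}]\le C\lambda\,\DP(\cE^c\mid\cF_{N_0})^{1/2}.
\]
So $\DP(\cE^c\mid\cF_{N_0})\ge c'>0$, with $c'$ independent of $N_0$. By L\'evy's zero--one law, the left side converges almost surely to $\one_{\cE^c}$ as $N_0\to\infty$. Hence $\DP(\cE)=0$. \qed

\subsection{Proof of Theorem \ref{thm:coupling}}

The phases that are $B$-typical for infinitely many $x$ have measure at least $1-C/B$. So there is a countable dense set $\Om_0\subset\Om^*$ each point of which has this property for some $B$.

For $\om\in\Om_0$, consider the events of Lemma~\ref{lem:steer}, intersected with $\{|t-\zeta(0)|\le c\}$. Along a sparse subsequence of $x$ they involve disjoint sets of generations, so they are independent. By the second Borel--Cantelli lemma, almost every $\theta$ has the following property. For every $\om\in\Om_0$, every $M$, and every finitely supported $\zeta$ with rational values in $[-1,1]$,
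\begin{equation}\label{eq:limit}
\|\xi_\om-\zeta\|_M\to0\quad\text{along a subsequence of }x.
\end{equation}
Fix such a $\theta$ for which the conclusion of Lemma~\ref{lem:simple} also holds at every $\om\in\Om_0$.

Suppose that some $X_\cK(\theta)$ is not nowhere dense. Then it contains $I\times(U\cap\Om^*)$ for an open interval $I$ and a nonempty open set $U$. Denote the corresponding eigenvalue by $E(g,\om')$. By \eqref{eq:diff}, it is continuous in $g$.

Fix $\om\in U\cap\Om_0$. By Lemma~\ref{lem:simple}, the eigenvector $\psi_g\in\cK$ of $H(\om;\theta)$ is unique. By compactness of $\cK$, it is continuous in $g$. For the same reason, at fixed $g$ the eigenvectors in $\cK$ of $H(\om+\gamma;\theta)$ converge to $\psi_g$ as $|x|\to\infty$.

The probability vector $\psi_g^2$ is not constant on $I$. Otherwise $\psi_g$ would be constant by continuity. Subtracting two eigenvalue equations would show that it is an eigenvector of $V_\om$, and hence of $\Delta$. But $\Delta$ has no eigenvectors in $\ell^2(\DZ^d)$.

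So there are $g_1,g_2\in I$ such that $\psi_{g_1}^2$ and $\psi_{g_2}^2$ are linearly independent. Choose $\zeta$ as above with
\[
\sum_y\psi_{g_1}(y)^2\zeta(y)>0>\sum_y\psi_{g_2}(y)^2\zeta(y).
\]
Along the subsequence \eqref{eq:limit}, formula \eqref{eq:diff} gives
\[
\frac{E(g_i,\om)-E(g_i,\om+\gamma)}{g_i\,a_N}\longrightarrow\sum_y\psi_{g_i}(y)^2\zeta(y),\qquad i=1,2.
\]
Hence, for arbitrarily large $x$, there is $g$ between $g_1$ and $g_2$ with $E(g,\om)=E(g,\om+\gamma)$. This eigenvalue of $H(\om;\theta)$ has unit eigenvectors $\psi,\psi'$ with $\psi\in\cK$ and $\psi'(\cdot+x)\in\cK$. For large $x$ we have $|\psi'(0)|<1/M\le\psi(0)$, so they are linearly independent. This contradicts Lemma~\ref{lem:simple}. \qed

\subsection{Proof of Corollary \ref{cor:iff}}

The positive assertion follows from Lemma~\ref{lem:ent}(a) and Theorem~\ref{thm:loc}(A). The case $b\le\nu$ is Theorem~\ref{thm:deloc}. It remains to treat $d=1$ and $\beta(\alpha)=\infty$.

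We use Gordon's theorem \cite{G}: if $W$ is bounded and
\[
\max_{|y|\le2q_i}|W(y+q_i)-W(y)|\le e^{-M_iq_i}\qquad\text{with }q_i,M_i\to\infty,
\]
then $\Delta+W$ has no eigenvalues in $\ell^2(\DZ)$.

Choose $q_i\to\infty$ with $\|q_i\alpha\|\le e^{-iq_i}$. Choose $n_i$ so that $2^{-n_i}$ is within a factor $2$ of $\|q_i\alpha\|^{1/2}$. Consider the set of $\om$ such that $Q_{n_i}(\om+y\alpha)\ne Q_{n_i}(\om+(y+q_i)\alpha)$ for some $|y|\le2q_i$. Its measure is at most $Cq_ie^{-iq_i/2}$, which is summable in $i$. So for almost every $\om$, all large $i$ and all $\theta$,
\[
\max_{|y|\le2q_i}|V_\om(y+q_i)-V_\om(y)|\le Ca_{n_i}\le Ce^{-ibq_i/2}.
\]
By Gordon's theorem, $H(\om;\theta)$ has no eigenvalues for these $\om$. \qed

\end{document}
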